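\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Maximal subbundles and curve counting in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle of rank $2$ and degree $d$ on a curve $C$ of genus $g\geq 2$. Gillam showed that, for $d$ and $g$ of opposite parity, the first nonzero stable pairs invariant of $E$ in class $2[C]$ counts the $2^g$ maximal line subbundles of a general $E$. We extend this to every class $b[C]$. For $d\geq 2g-2$ of the same parity as $g-1$, we classify the curves of minimal Euler characteristic fixed by scaling. They are unobstructed, and there are $2^g$ of them for every $b\geq 7$. For $d\leq 0$ we prove a sharp lower bound on the order of the stable pairs series. When the bound is an integer, the leading coefficient is an explicit multiple of the number of maximal subbundles of a general bundle of higher rank. The main step is a vanishing theorem: a fixed locus contributes only if the $\Quot$ schemes of symmetric powers of $E$ to which it maps all have nonnegative expected dimension.
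\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the enumerative meaning of the stable pairs residue invariants of the total space of a rank $2$, degree $d$ bundle $E$ over a curve $C$ of genus $g$. Gillam \cite{Gil} proved that the pairs in class $2[C]$ fixed by scaling are parameterized by products of a $\Quot$ scheme of $E$ and a symmetric product of $C$. He deduced that, for a general $E$ with $d\equiv g-1 \bmod 2$, the invariant in minimal Euler characteristic counts $2^g$ curves, one for each maximal line subbundle. Here we ask what is counted in an arbitrary class $b[C]$.

The invariants themselves are determined in every degree by the TQFT of \cite{BP}, \cite{OP}, \cite{MPT}, by Monavari's double nested Hilbert schemes \cite{Mon}, and, with descendents, by Schimpf's Bethe root formula \cite{Sch}. These methods use a split bundle, which contains curves of much smaller Euler characteristic than a general one. The leading term for the scaling action appears only after their contributions cancel, and we know of no earlier identification of it in arbitrary degree. Maximal subbundles of a general bundle of any rank were counted by Holla \cite{Hol}; see also \cite{MO}.

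Our results are stated in \S\ref{s:max}. Suppose first that $d\leq 0$, and write $b=k(k+1)/2+r$ with $0\leq r\leq k$. We show that the invariants vanish below an explicit Euler characteristic $n_0$. If $n_0$ is an integer, the invariant there is
\[ 2^{r(k+1-r)(2g-2-d)}\,t^{b(2g-2-d)}\,M, \]
where $M$ is the number of maximal rank $r$ subbundles of a general bundle with the rank and degree of $\Sym^kE$ (Theorem~\ref{t:neg}). For $b=2$, integrality is Gillam's parity condition and $M=2^g$. Suppose next that $d\geq 2g-2$, so that the anticanonical degree of the zero section is nonnegative, and keep the parity condition. We then find all the fixed curves of minimal Euler characteristic in a general $E$ (Theorem~\ref{t:pos}). They are the $2^g$ thickenings of $C$ along maximal subbundles, with exceptions only for $3\leq b\leq 6$.

The fixed loci in class $b[C]$ map to $\Quot$ schemes of the bundles $\Sym^iE$ (\S\ref{s:fixed}), as anticipated in \cite{Gil}. These bundles are not general, and the fixed loci do not deform with them. We prove nevertheless that a fixed locus contributes nothing unless it obeys the degree bounds that hold for subsheaves of a general bundle (Theorem~\ref{t:van}). The proof degenerates $C$ to a union of lines and uses a Wronskian, in the manner of Eisenbud and Harris \cite{EH}. The new point is that their osculating flags can be replaced, in homology, by secant flags at roots of unity.

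The strongest conceivable extension of Gillam's theorem would say that the minimal fixed locus of a general $E$ is always smooth of the expected dimension. This is false (Proposition~\ref{p:obs}). Two questions remain open. In the range $0<d<2g-2$ we treat only large $b$ and $3d>4g-4$. For $d\leq 0$ and $r>0$, we prove that $M$ is the length of a finite scheme of curves in $E$ only under further hypotheses, the main one being that $k+1$ is prime.

\subsection*{Conventions} Except in one proof in \S\ref{s:prime}, the ground field is $\CC$. The curve $C$ is smooth and projective of genus $g\geq 2$, and $\gamma:=g-1$. The torus $T=\CC^*$ scales $E$ with weight $1$, and $t$ is its equivariant parameter. Juxtaposition denotes tensor product and pullbacks are suppressed. We identify $\Sym^iE$ with the dual of $\Sym^iE^\lor$, so that $E^\lor$ acts on $\Sym^*E$ by differentiation. We write $R=\bigoplus R_i=\CC[x,y]$. Homology has rational coefficients.

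\section{Quot schemes}\label{s:quot}

Let $W$ be a bundle of rank $N$ and slope $\mu$ on $C$. For a subsheaf $S$ of rank $r$, put $Q=W/S$ and
\[ \sigma(S):=r\mu-\deg S. \]
This number is unchanged when $S\subset W$ is twisted by a line bundle, and when a subbundle is replaced by its annihilator in $W^\lor$. The scheme $\Quot^{r,e}W$ of subsheaves of rank $r$ and degree $e$ has a deformation invariant virtual class \cite{MO} of dimension
\[ D=\chi(S^\lor Q)=N\sigma-r(N-r)\gamma . \]
Let $0<r<N$ and let $W$ be general. The scheme is empty if $D<0$. If $0\leq D<N$, it is nonempty, smooth of dimension $D$, and consists of the subbundles of maximal degree \cite{Hir}, \cite[\S4]{Hol}. In particular, when $D=0$ the virtual class for any $W$ has positive degree, equal to the number of maximal subbundles of a general bundle. For $r=1$ this number is $N^g$ \cite[\S2.4]{Gil}.

\subsection{Small symmetric powers}
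Let $\nu_\kappa$ be the minimum of $\sigma(L)$ over line subbundles $L\subset\Sym^\kappa E$. If $E$ is semistable, so are its symmetric powers, and all their subsheaves have $\sigma\geq 0$.

\begin{lem}\label{l:small}
Let $E$ be general. For $\kappa=1,2,3$, the number $\nu_\kappa$ is the least element of $\kappa d/2+\ZZ$ that is at least $\kappa\gamma/(\kappa+1)$. For $\kappa=1,2$, the scheme of maximal line subbundles of $\Sym^\kappa E$ is smooth of the expected dimension.
\end{lem}

\begin{proof}
Specializing from a general bundle of rank $\kappa+1$ gives the upper bound on $\nu_\kappa$. So only finitely many degrees matter. Stratify the corresponding spaces of pairs $(E,L)$ by smooth pieces and apply generic smoothness. For general $E$, every such $L$ then extends along every first order deformation of $E$. That is,
\[ \H^1(E^\lor E)\to\H^1(L^\lor Q) \]
is zero. Generically $L$ is spanned by a binary form of degree $\kappa$. If the form has distinct roots, its orbit in $\PP^\kappa$ is open, so $E^\lor E\to L^\lor Q$ is generically surjective and is onto on $\H^1$. Hence $\H^1(L^\lor Q)=0$ and $(\kappa+1)\sigma(L)\geq\kappa\gamma$. This settles $\kappa=1$.

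A quadratic or cubic form with a repeated root splits over $\CC(C)$. In that case $L$ is a product of line subbundles of $E$, and $\sigma(L)\geq\kappa\gamma/2\geq\kappa\gamma/(\kappa+1)$.

It remains to show $\H^1(L^\lor Q)=0$ when $\kappa=2$ and $L=L_1^2$ is maximal. Since $\nu_2\leq\gamma$, the line bundle $A=L_1^\lor(E/L_1)$ has degree $\gamma$. We know that $\H^1(A)=0$, and $L^\lor Q$ is an extension of $A^2$ by $A$, so it suffices to exclude $A^2\cong\omega_C$. That equation has finitely many solutions $A$, and $\dim\PP\H^1(A^\lor)=2\gamma-1$. A general $\PP(E)$ depends on $3\gamma$ moduli, so it does not arise in this way.
\end{proof}

\subsection{Prime rank}\label{s:prime}
The inequality in characteristic $p$ used below is the standard one for opers; compare \cite{JP}.

\begin{prop}\label{p:prime}
Let $p$ be an odd prime, $d$ even, and $(C,E)$ general. Every rank $r$ subsheaf $S\subset\Sym^{p-1}E$ satisfies $p\,\sigma(S)\geq r(p-r)\gamma$, and equality holds for only finitely many $S$.
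\end{prop}

\begin{proof}
We may take $d=0$. The assertion is that finitely many $\Quot$ schemes are empty or finite, which is an open condition on $(C,E)$. Curves and bundles lift to characteristic zero, and the moduli stack of pairs $(C,E)$ is irreducible. So one example in characteristic $p$ suffices.

Dormant indigenous bundles exist in every genus $g\geq2$ and every odd characteristic \cite[II, Theorem 2.8]{Moc}. Thus there is an $E$ of degree $0$ whose Frobenius pullback $\mathrm{Fr}^*E$ has a line subbundle of degree $\gamma$, on which the second fundamental form of the canonical connection $\nabla$ is an isomorphism. Let $W=\Sym^{p-1}E$. Then $\mathrm{Fr}^*W$ has a decreasing filtration $W^j$ whose graded pieces $G^j$, $0\leq j<p$, are line bundles of degree $(2j-p+1)\gamma$. For $j>0$, the connection induces an isomorphism $G^j\to G^{j-1}\omega_C$.

Since $\nabla$ preserves $\mathrm{Fr}^*S$, the induced filtration of its generic fiber jumps exactly at $0,\dots,r-1$. So $\mathrm{Fr}^*S$ injects into $B:=\mathrm{Fr}^*W/W^r$, which has degree $-r(p-r)\gamma$. This is the inequality. In case of equality the injection is an isomorphism. Its inverse gives an element of $\Hom(B,\mathrm{Fr}^*W)$ which determines $S$. This construction works in families, so the projective $\Quot$ scheme maps injectively to an affine space and is finite.
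\end{proof}

\subsection{Secant flags}\label{s:secant}
Fix $i$ and put $N=i+1$. A sequence $\ell=(\ell_1,\ell_2,\dots)$ of nonzero linear forms defines a complete flag in $R_i$, with members $\ell_1\cdots\ell_jR_{i-j}$. Let $U\subset R_i$ have dimension $a$, and let $0\leq o_1<\dots<o_a<N$ be the indices at which the induced filtration of $U$ jumps. The Schubert cell containing $U$ has codimension
\[ c_\ell(U):=\sum_j o_j-\binom a2 . \]
If $U$ and $U'$ are joined in the Grassmannian by a chain of rational curves of total degree $e$, then $\dim U\cap U'\geq a-e$. The jumps of $U\cap U'$ are jumps of both $U$ and $U'$, so
\begin{equation}\label{e:chain} |c_\ell(U)-c_\ell(U')|\leq Ne. \end{equation}

Let $\zeta$ be a primitive $N$th root of unity. For $z\in\CC^*$, choose $\xi$ with $\xi^N=z$ and set
\[ \ell(z):=(x-\xi y,\ x-\zeta\xi y,\ x-\zeta^2\xi y,\ \dots). \]
The next proof uses the substitution $z=\xi^N$ of \cite{Sot} and a discrete Wronskian of the kind used in \cite{GK}.

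\begin{lem}\label{l:wr}
Let $U\subset R_i\otimes\O_{\PP^1}$ be a subbundle of rank $a$ and degree $-e$, and let $z_1,z_2,z_3\in\CC^*$ be distinct. Then
\[ \sum_{j=1}^3c_{\ell(z_j)}(U_{z_j})\leq Ne+a(N-a). \]
\end{lem}

\begin{proof}
Let $f:\PP^1\to\PP^1$ be the map $\xi\mapsto\xi^N$. Evaluating forms at the points $[\zeta^u\xi:1]$, $0\leq u<a$, gives a map $f^*U\to\O(N-1)^{\oplus a}$. Its determinant $\Omega$ is a section of a line bundle of degree $Ne+a(N-1)$.

Choose a frame of $U$ near $z=0$ whose values at $z=0$ vanish to distinct orders $v_j<N$ at $x=0$. After scaling, the entries of our matrix are $\zeta^{uv_j}\xi^{v_j}+O(\xi^{v_j+1})$. The Vandermonde determinant of the $\zeta^{v_j}$ is nonzero. Hence $\Omega\neq0$, and it vanishes at $0$ to order $\sum v_j\geq\binom a2$. The same holds at $\infty$. So $\Omega$ has at most $Ne+a(N-a)$ zeros in $\CC^*$.

It is now enough to find $c_{\ell(z)}(U_z)$ zeros above each $z=\xi^N\in\CC^*$. Let $\lambda$ be the partition with parts $\lambda_j=o_{a+1-j}-(a-j)$, so that $|\lambda|=c_{\ell(z)}(U_z)$. Let $(j,j')$ be the last box of $\lambda$ on the diagonal $j'-j=u$. This diagonal has $\min(j,j')$ boxes. Since $j'\leq\lambda_j$, a $j$-dimensional subspace of $U_z$ vanishes at $\xi,\zeta\xi,\dots,\zeta^{a+u-1}\xi$. If $u<0$, impose $-u$ further conditions. In either case, a subspace of dimension at least $\min(j,j')$ vanishes at $\zeta^u\xi,\dots,\zeta^{u+a-1}\xi$. So $\Omega$ vanishes to at least that order at $\zeta^u\xi$. The values of $u$ satisfy $-a<u<N-a$, so these points are distinct.
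\end{proof}

\section{Curve Counting}

\subsection{Residue invariants}
A stable pair on $E$ is a pure one dimensional sheaf $F$ with proper support, together with a section whose cokernel has finite length \cite{PT}. Let $P_n(E,b)$ be the moduli space of pairs in class $b[C]$ with $\chi(F)=n$. Its $T$ fixed locus is projective, and virtual localization \cite{GP} defines
\[ P_{n,b}(d):=\int_{[P_n(E,b)^T]^{\vir}}e_T(-N^{\vir})\in\QQ[t,t^{-1}]. \]
By deformation invariance, this depends on $(C,E)$ only through $g$ and $d$. We call $P_n(E,b)^T$ the \emph{minimal fixed locus} when $n=n_{\min}$ is the least integer for which it is nonempty. Its points are Cohen-Macaulay curves.

\subsection{Degeneration}\label{s:deg}
We use the degeneration formula \cite{LW}, \cite{MPT}, in the equivariant form applied to local curves in \cite{OP}, \cite{PP}. Let $H=\Hilb^b\CC^2$. A pair relative to marked points of the base curve lives over a curve obtained by inserting chains of lines at those points. Near the nodes and the markings it is a flat family of length $b$ subschemes of the fibers, so each marking gives an evaluation map to $H$.

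Suppose $(C,E)$ degenerates to a nodal curve with a bundle. The localized virtual class then specializes to a sum, over the distributions of the Euler characteristic, of glued classes. Each of these is the product of the localized virtual classes of the relative spaces of the components, capped with the pullback of the equivariant diagonal class of $H$ at every node. This is an identity of cycle classes. It may therefore be restricted to any open and closed part of the fixed locus of the family.

\section{Maximal Subbundles}\label{s:max}

Write
\[ b=\frac{k(k+1)}2+r,\qquad 0\leq r\leq k,\qquad \rho:=r(k+1-r). \]
A rank $r$ subbundle $S\subset\Sym^kE$ defines a curve in class $b[C]$, with structure sheaf
\[ \O_C\oplus E^\lor\oplus\dots\oplus\Sym^{k-1}E^\lor\oplus S^\lor . \]
The expected dimension of the $\Quot$ scheme at $S$ is zero precisely when this curve has Euler characteristic
\[ n_0:=-b\gamma-\frac d2\left(\frac{k^3-k}3+kr\right)+\frac{\rho\gamma}{k+1}. \]

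\begin{thm}\label{t:neg}
Let $d\leq0$ and $b\geq1$.
\begin{enumerate}
\item $P_{n,b}(d)=0$ for all $n<n_0$.
\item Suppose $n_0$ is an integer. Let $M>0$ be the number of maximal rank $r$ subbundles of a general bundle of rank $k+1$ and degree $k(k+1)d/2$, with $M=1$ if $r=0$. Then
\begin{equation}\label{e:neg} P_{n_0,b}(d)=2^{\rho(2g-2-d)}\,t^{b(2g-2-d)}\,M. \end{equation}
\item For fixed $g$ and $b$, we have $P_{\lceil n_0\rceil,b}(d)\neq0$ for all $d\leq-2$, with at most $k$ exceptions of each parity.
\item Suppose $k+1$ is an odd prime dividing $g-1$, $d\leq2-2g$ is even, and $(C,E)$ is general. Then $n_{\min}=n_0$, and the minimal fixed locus is a finite scheme of length $M$. Its points are the curves defined by the maximal rank $r$ subbundles of $\Sym^kE$.
\end{enumerate}
\end{thm}

When $d$ is positive, long thin curves have smaller Euler characteristic. Let $b\geq2$, let $e$ be the maximal degree of a line subbundle of $E$, and let $Y_1=\Quot^{1,e}E$. For $L\in Y_1$, the $b$-fold thickening of the zero section inside $L$ has Euler characteristic
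\[ n_1:=-b\gamma-e\binom b2. \]
Call the class $b[C]$ \emph{curvilinear} for $E$ if $n_{\min}=n_1$ and these curves identify the minimal fixed locus with $Y_1$, as a scheme with virtual class. Let $Y_2$ be the scheme of maximal line subbundles of $\Sym^2E$.

\begin{thm}\label{t:pos}
Let $C$ be any curve of genus $g\geq 2$.
\begin{enumerate}
\item If $E$ is semistable and $3e>d$, every class $b[C]$ with $b\geq2$ is curvilinear.
\item Let $E$ be general, $d\equiv\gamma\bmod2$, and $d\geq2\gamma$. Put $\nu=\lceil2\gamma/3\rceil$. Every class $b[C]$ with $b\geq2$ is curvilinear, with exactly the following exceptions:
\[
\begin{array}{c|c|c|c}
b&\text{range}&n_{\min}&\text{minimal fixed locus}\\ \hline
3&d\leq3\gamma&-3\gamma-d&\text{a point}\\
4&d\leq3\gamma-\nu&-4\gamma-2d+\nu&Y_2\\
5&2d\leq5\gamma-\nu&-5\gamma-3d+\nu&Y_2\\
6&7d\leq15\gamma&-6\gamma-4d&\text{a point}
\end{array}
\]
When equality holds in the second column, a disjoint copy of $Y_1$ is to be added. In all cases the minimal fixed locus is smooth of the expected dimension.
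\item Let $E$ be general and $d\equiv\gamma\bmod2$. If $3d>4\gamma$, then $b[C]$ is curvilinear for all large $b$. If $d<\lfloor4\gamma/3\rfloor$, it fails to be curvilinear for all large odd $b$.
\end{enumerate}
If $E$ is general, $d\equiv\gamma\bmod 2$, and $b[C]$ is curvilinear, then $d=2e+\gamma$, the minimal fixed locus consists of $2^g$ reduced points, and
\begin{equation}\label{e:pos}
P_{n_1,b}(d)=2^g\;t^{-e}\prod_{j=1}^b(jt)^{\gamma-je}\prod_{j=1}^{b-2}(-jt)^{je}.
\end{equation}
\end{thm}

For $b=2$, both \eqref{e:neg} and \eqref{e:pos} give Gillam's value $2^{3g-2-d}t^{4g-4-2d}$. As another example, take the Calabi-Yau degree $d=2g-2$ with $g\equiv1\bmod6$. For $b=2,3,4,\dots$, the numbers of fixed curves of minimal Euler characteristic in a general $E$ are
\[ 2^g,\ 1,\ 3^g,\ 3^g,\ 1,\ 2^g,\ 2^g,\ 2^g,\ \dots \]
The two theorems are proved in \S\ref{s:comp}.

\section{$T$ fixed curves and pairs}\label{s:fixed}

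The following description extends \cite[Theorem 5.3]{Gil} by the same argument. It is the graded case of the familiar identification of stable pairs with quasimaps to $H$ \cite{Oko}.

\begin{prop}\label{p:fix}
The scheme $\coprod_nP_n(E,b)^T$ parameterizes an effective divisor $\mathfrak d$ on $C$ together with subsheaves $S_i\subset\Sym^iE$, $i\geq0$, of total rank $b$, such that $S_0=\O_C$ and differentiation carries $E^\lor S_{i+1}$ into $S_i$. The corresponding sheaf is $F=\bigoplus_iS_i^\lor(\mathfrak d)$.
\end{prop}

\begin{proof}
Stable pairs have no automorphisms. So a family of fixed pairs over a scheme $B$ is a graded $\Sym^*E^\lor$ module $F=\bigoplus F_i$ on $B\times C$ with a section of $F_0$. By flatness and purity each $F_i$ is locally free. The section generates $F$ at the generic point of every fiber. Therefore $F_i=0$ for $i<0$, and $F_0=\O(\mathfrak d)$ for a relative effective divisor $\mathfrak d$. The multiplication maps $\Sym^iE^\lor\to F_i(-\mathfrak d)$ are generically surjective on fibers. Their duals $S_i\to\Sym^iE$ are thus injective on fibers, and have flat cokernels. Associativity of the module structure is the condition on derivatives.

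Conversely, given $\mathfrak d$ and the $S_i$, the duals of the differentiation maps make $\bigoplus S_i^\lor(\mathfrak d)$ a graded module, and the canonical section of $\O(\mathfrak d)$ makes it a stable pair. The two constructions are inverse.
\end{proof}

The \emph{type} of a fixed pair is $(h,m,\sigma)$, where $h_i=\operatorname{rk}S_i$, $m=\deg\mathfrak d$, and $\sigma_i=\sigma(S_i)$. It is locally constant. With $w(h):=\sum ih_i$, Riemann-Roch gives
\begin{equation}\label{e:chi} n=-b\gamma+bm-\frac d2w(h)+\sum_i\sigma_i. \end{equation}

At the generic point of $C$, the annihilators of the $S_i$ form a graded ideal $I$ in two variables, whose quotient has Hilbert function $h$. We recall a basic fact about such ideals \cite{Iar}. If $I_i\neq0$, then $\dim R_1I_i\geq\dim I_i+1$, and equality holds only if $I_i$ consists of all degree $i$ multiples of one form. Hence $h$ is \emph{admissible}: $h_i=i+1$ up to some point, and $h$ is nonincreasing from the first index with $h_i\leq i$. If $h_i=h_{i+1}=\kappa$ with $0<\kappa\leq i$, we say that $i$ and $i+1$ lie on a \emph{plateau} of height $\kappa$.

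\begin{lem}\label{l:plat}
If $i$ lies on a plateau of height $\kappa$, then $\sigma_i\geq(i-\kappa+1)\nu_\kappa$.
\end{lem}

\begin{proof}
By the fact just recalled, $I_i$ consists of the multiples of a form of degree $\kappa$. This form spans a line subbundle $A\subset\Sym^\kappa E^\lor$. The map $A\Sym^{i-\kappa}E^\lor\to\Sym^iE^\lor$ is injective on every fiber, so its image is the annihilator of $S_i$. The saturation of $S_i$ therefore has $\sigma=(i-\kappa+1)\sigma(A)$. Finally $\sigma(A)\geq\nu_\kappa$, because $E^\lor$ is a twist of $E$.
\end{proof}

Let $G_h\subset H^T$ be the scheme of graded ideals of $R$ with Hilbert function $h$. It is smooth and projective. The Bia{\l}ynicki-Birula decomposition paves it by affine cells indexed by monomial ideals; a cell consists of the ideals with a given initial ideal for the $x$-adic filtration (see \cite{IY}). In the notation of \S\ref{s:secant}, the cells are defined by Schubert conditions for $\ell=(x,x,\dots)$. We now show that, in homology, any other $\ell$ will do.

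\begin{lem}\label{l:diag}
Fix $i$ with $h_i>0$, and put $\rho_i=h_i(i+1-h_i)$. There are subspaces $A^c\subset\H_*(G_h)$ with the following properties.
\begin{enumerate}
\item For every sequence $\ell$, each class in $A^c$ is represented by a cycle supported on $\{I:c_\ell(I_i)\geq c\}$.
\item The class of the diagonal of $G_h$ lies in $\sum_cA^c\otimes A^{\rho_i-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $i<b$, only the first $b$ terms of $\ell$ matter. They are parameterized by $B=(\PP^1)^b$. Stratify $G_h\times B$ by the dimensions of all graded pieces of the ideals
\[ J^j:=(I:\ell_1\cdots\ell_j),\qquad I=J^0\subset J^1\subset\dots\subset J^b=R. \]
These dimensions are upper semicontinuous, and we order the strata by them. Since $\dim J^j_{i-j}=\dim(I_i\cap\ell_1\cdots\ell_jR_{i-j})$, the function $c_\ell(I_i)$ is constant on strata and respects this order.

Let $n_j$ be the degree of the generator of the image of $J^{j-1}$ in $R/\ell_j$. It is the difference of the colengths of $J^{j-1}$ and $J^j$, so it is constant on a stratum. We have
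\[ J^{j-1}=\ell_jJ^j+(f), \]
where $f\in J^j_{n_j}$ is not divisible by $\ell_j$ and is unique up to scalars and $\ell_jJ^j_{n_j-1}$. Conversely, any such $f$ defines an ideal whose colon by $\ell_j$ is $J^j$. A nonempty stratum is therefore the bijective image of a tower of open subsets of projective bundles over $B$. In particular it is irreducible, it dominates $B$, and its nonempty fibers all have the same dimension.

The nonempty fibers over $\ell^0=(x,\dots,x)$ are the cells $C_\mu$. Let $X_\mu$ be the stratum containing $C_\mu$, and $c(\mu)$ the value of $c_\ell(I_i)$ on it. Define $A^c$ to be the span of the $[\overline C_\mu]$ with $c(\mu)\geq c$.

Let $\Gamma_\mu\in\H_*(G_h)$ be the refined intersection of $\overline X_\mu$ with $G_h\times\{\ell\}$. It is independent of $\ell$, and for each $\ell$ it is represented on $\{c_\ell(I_i)\geq c(\mu)\}$. Over $\ell^0$ the intersection is proper along $C_\mu$, and the rest of it lies in the closed union of the strictly larger cells. So $\Gamma_\mu$ is a positive multiple of $[\overline C_\mu]$ plus a combination of classes of larger cells. By triangularity, the $\Gamma_\mu$ with $c(\mu)\geq c$ span $A^c$. This proves (1).

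The sequences $(x,x,\dots)$ and $(y,y,\dots)$ give opposite flags. By (1), $A^c$ and $A^{\rho_i+1-c}$ are therefore orthogonal. Exchanging $x$ and $y$ in a monomial ideal changes $c(\mu)$ to $\rho_i-c(\mu)$, so these two spaces have complementary dimensions. The basis element dual to $[\overline C_\mu]$ annihilates $A^{c(\mu)+1}$, and hence lies in $A^{\rho_i-c(\mu)}$. This proves (2).
\end{proof}

\section{Obstruction Theory}

Let $\pi$ be the projection from the product of a fixed locus and $C$ to the fixed locus. Give $S_i$ weight $i$. Filtering $F$ by degree and resolving the zero section by its Koszul complex, as in \cite[Lemma 6.1]{Gil}, shows that the virtual tangent class of $P_n(E,b)$ restricts to $\pi_!\T$, where
\[ \T=F+F^\lor\det E-FF^\lor(1-E+\det E). \]
Write $\T_j$ for the part of weight $j$. The class $\T$ has rank $2b$, and $\T_{2-j}=\T_j^\lor\det E$. A fixed locus of expected dimension zero contributes the degree of its virtual class, multiplied by
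\begin{equation}\label{e:wt} \prod_{j\neq0}(jt)^{-\chi(\T_j)}. \end{equation}

Let $h^0=(1,2,\dots,k,r)$, with $k$ and $r$ as in \S\ref{s:max}.

\begin{lem}\label{l:two}
\leavevmode
\begin{enumerate}
\item A fixed locus with $h=h^0$, $m=0$, and $\sigma_i=0$ for $i<k$ is a $\Quot$ scheme of rank $r$ subsheaves of $\Sym^kE$, with its usual virtual class. Only the weights $0,1,2$ occur in $\T$, and $\T_0=S^\lor Q$. In expected dimension zero, its contribution is the right side of \eqref{e:neg}.
\item For $h=(1,\dots,1)$, the fixed locus of least Euler characteristic is $Y_1$, with its usual virtual class. If $d=2e+\gamma$, its contribution is the right side of \eqref{e:pos}.
\end{enumerate}
\end{lem}

\begin{proof}
On a projective scheme, the virtual class depends only on the $K$-theory class of the perfect obstruction theory \cite[Theorem 4.6]{Sie}. So it suffices to identify the schemes and the classes $\T$.

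In (1), $S_i=\Sym^iE$ for $i<k$, and there is no condition on $S=S_k$. Write $\T=FK+F^\lor\det E$, with $K=1-F^\lor(1-E+\det E)$. By the Koszul relations, $K$ has no terms of weight less than $k$, and its term of weight $k$ is $Q$. Thus $\T_j=0$ for $j<0$ and $\T_0=S^\lor Q$. By duality $\T_j=0$ for $j>2$. If $\chi(\T_0)=0$, duality also gives
\[ \chi(\T_2)=\rho(d-2\gamma),\qquad\chi(\T_1)=(b-\rho)(d-2\gamma), \]
and we apply \eqref{e:wt}.

In (2), we have $\sigma_i\geq i\nu_1$ by Lemma~\ref{l:plat} and the definition of $\nu_1$. Equality holds for the thickenings along maximal subbundles. On the locus in question, then, $m=0$ and $L=S_1$ is a maximal subbundle. For $i\geq2$, the map $\Sym^iE\to E\otimes(\Sym^{i-1}E/L^{i-1})$ has constant rank and kernel $L^i$. By induction and degree, $S_i=L^i$, also in families. With $Q=E/L$ we have $K=1-(1-L^b)(1-Q)$, so
\[ \T=\sum_{j=1}^bL^j+\sum_{j=0}^{b-1}QL^{-j}. \]
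In particular $\T_0=L^\lor Q$. If $d=2e+\gamma$, then $\chi(L^j)=je-\gamma$ and $\chi(QL^{-j})=(1-j)e$. Now \eqref{e:wt} gives \eqref{e:pos}.
\end{proof}

Let $z(h,m,\sigma)$ be the contribution to $P_{n,b}(d)$ of the fixed pairs of type $(h,m,\sigma)$. It is deformation invariant, because the type is locally constant in families.

\begin{thm}\label{t:van}
Let $d$ be arbitrary. If $z(h,m,\sigma)\neq0$, then
\[ (i+1)\sigma_i\geq h_i(i+1-h_i)\gamma\qquad\text{for every }i. \]
That is, the $\Quot$ scheme of $\Sym^iE$ containing $S_i$ has nonnegative expected dimension.
\end{thm}

\begin{proof}
First let $d$ be even. Fix $i$ with $h_i>0$, and put $N=i+1$. Deform $E$ to $L\oplus L$. Degenerate $C$, together with $L$, to a union of $2\gamma$ lines meeting in $3\gamma$ nodes, three on each line.

A fixed relative pair has locally free graded pieces, so it has subsheaves $S_i$ and a type, just as in Proposition~\ref{p:fix}. Under gluing, $h$ is common to all components, while $m$ and $\sigma$ add. By \S\ref{s:deg}, the degeneration formula holds for $z(h,m,\sigma)$, as a sum over splittings $m=\sum_vm^v$ and $\sigma=\sum_v\sigma^v$ among the lines $v$.

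The evaluation maps land in $G_h$. By the excess intersection formula, the diagonal class of $H$ restricts on $G_h\times G_h$ to a multiple of the diagonal class of $G_h$. Expand the latter by Lemma~\ref{l:diag}(2). Each resulting term attaches to every line $v$ three classes, in $A^{c_1^v}$, $A^{c_2^v}$ and $A^{c_3^v}$, with
\begin{equation}\label{e:sum} \sum_v(c_1^v+c_2^v+c_3^v)=3\gamma\rho_i. \end{equation}

Consider a nonzero term and a line $v$. Choose a coordinate in which its marked points $z_1,z_2,z_3$ lie in $\CC^*$. By Lemma~\ref{l:diag}(1), the $j$th class is supported on $\{c_{\ell(z_j)}(I_i)\geq c_j^v\}$. The product of the three pullbacks is nonzero, so some fixed relative pair has its three evaluations in these sets.

This pair lives over the line with three chains attached. After a twist by a power of $L$, the annihilator of its $S_i$ is a subbundle of $R_i\otimes\O$. It defines a map from that curve to the Grassmannian, of total degree at most $\sigma_i^v$. Apply Lemma~\ref{l:wr} to the line and \eqref{e:chain} to the chains. We obtain
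\[ c_1^v+c_2^v+c_3^v\leq N\sigma_i^v+\rho_i. \]
Summing over $v$ and using \eqref{e:sum} gives $3\gamma\rho_i\leq N\sigma_i+2\gamma\rho_i$, as required.

Now let $d$ be odd, and fix $h$. Choose positive real numbers $u_0,\dots,u_{b-1}$, linearly independent over $\QQ$. Give a pair of type $(h,m,\sigma)$ the weight $q^{u_0m+\sum_{i>0}u_i\sigma_i}$. Since $m$ and the $\sigma_i$ are bounded below, the generating series lie in the valued field of series over $\QQ(t)$ with real exponents tending to infinity.

A curve of genus $\gamma$ with two marked points and a bundle of degree $d$ defines an operator $\Theta$ on $\H^*(G_h)$ over this field. Glue $j$ copies in a cycle. By the degeneration formula, $\operatorname{tr}\Theta^j$ is the generating series for genus $j\gamma+1$ and degree $jd$. By the even case, $\operatorname{tr}\Theta^{2j}$ has valuation at least $2j\beta$ for all $j\geq1$, where
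\[ \beta=\gamma\sum_{i>0}u_i\rho_i/(i+1). \]
Newton's identities then show that every eigenvalue of $\Theta^2$ has valuation at least $2\beta$. Hence $\operatorname{tr}\Theta$ has valuation at least $\beta$. Distinct types have distinct weights, so $z(h,m,\sigma)\neq0$ implies $u_0m+\sum u_i\sigma_i\geq\beta$. Let all the $u_j$ except $u_i$ tend to zero.
\end{proof}

\section{Computations}\label{s:comp}

\subsection{Nonpositive degree}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Put $\phi(h)=\sum_ih_i(i+1-h_i)/(i+1)$. By \eqref{e:chi} and Theorem~\ref{t:van}, every type with nonzero contribution satisfies
\begin{equation}\label{e:low} n\geq-b\gamma+bm-\frac d2w(h)+\gamma\phi(h). \end{equation}
For $h=h^0$ and $m=0$, the right side is $n_0$.

Suppose $h\neq h^0$. Let $i$ be the first index with $h_i\leq i$, and $j$ the last with $h_j>0$. Then $i<j$ and $h_j\leq h_i$. Moving one unit from $h_j$ to $h_i$ preserves admissibility and lowers $w$. It changes $\phi$ by
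\[ \frac{2h_j-1}{j+1}-\frac{2h_i+1}{i+1}<0. \]
Repeating this, we reach $h^0$. So $w(h)>w(h^0)$ and $\phi(h)>\phi(h^0)$. Since $d\leq0$, this proves (1). It also shows that a contribution at $n=n_0$ has $h=h^0$, $m=0$, and equality in Theorem~\ref{t:van} for all $i$. Part (2) now follows from Lemma~\ref{l:two}(1).

For (3), we may assume $r>0$. When $d\leq-2$, the types with $h\neq h^0$ contribute only above $n_0+1$. For $h=h^0$, the numbers $m$ and $\sigma_i$, $i<k$, are nonnegative integers. So $P_{\lceil n_0\rceil,b}(d)$ comes from a single $\Quot$ scheme as in Lemma~\ref{l:two}(1), of expected dimension $D$ with $0\leq D\leq k$.

Fix a point $P\in C$ and replace $E$ by $E(uP)$, $u\in\ZZ$. This leaves the $\Quot$ scheme unchanged and adds $ju\,\T_j|_P$ to $\pi_!\T_j$. Let $a=c_1(S^\lor|_P)$. By duality, $c_1(\T_1|_P)=0$ and $c_1(\T_2|_P)=-(k+1)a$. After removing powers of $2$ and $t$, the contribution is therefore a polynomial in $u$ of degree at most $D$. Its coefficient of $u^D$ is $\int((k+1)a)^D/D!$.

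To evaluate this integral, deform $\Sym^kE$ to a general bundle. The $\Quot$ scheme becomes a nonempty smooth projective scheme of subbundles, of dimension $D$. Restriction to sufficiently many points of $C$ maps it injectively to a product of Grassmannians, so $a$ is ample. The polynomial is thus nonzero, and has at most $k$ roots.

For (4), put $p=k+1$. Semistability gives $\sigma_i\geq0$ for all $i$, and Proposition~\ref{p:prime} gives
\[ \sigma_k\geq\frac{h_k(p-h_k)}p\gamma\geq\frac{\rho\gamma}p-\frac{p-1}p\,|h_k-r|\,\gamma. \]
We have $h_i\leq h_i^0$ for $i<k$ and $h_i\geq h_i^0$ for $i>k$. Hence
\[ w(h)-w(h^0)=\sum_i(i-k)(h_i-h_i^0)\geq|h_k-r|. \]
Since $-d/2\geq\gamma$, formula \eqref{e:chi} shows that every fixed pair has $n\geq n_0$. Equality holds only on the $\Quot$ scheme of Lemma~\ref{l:two}(1). That scheme is finite by Proposition~\ref{p:prime}. It has the expected dimension, so its virtual class is its fundamental class, and its length is $M$.
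\end{proof}

\subsection{Positive degree}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Except in the last assertion of (3), we have $d>0$. Put $\tau=2\nu_1/d$, so that $e=(1-\tau)d/2$. A minimal pair has $m=0$, and Lemma~\ref{l:two}(2) deals with $h=(1,\dots,1)$. Let $h$ be any other admissible function. Given lower bounds $\sigma_i\geq s_i\nu_1$, formula \eqref{e:chi} yields
\[ \frac2d(n-n_1)\geq\Delta(\tau):=(1-\tau)\binom b2-w(h)+\tau\sum_is_i. \]
The function $\Delta$ is affine, and $\Delta(0)>0$.

Think of $h$ as $b$ boxes, with $h_i$ of them at level $i$. Number them $j=0,\dots,b-1$ by increasing level, and let $i(j)$ be the level of box $j$. Let $a\geq1$ be the last level with $h_a\geq2$. It is followed by $c\geq0$ levels of height one. If $c\geq2$, these form a plateau, and on it we take $s_i=i$ by Lemma~\ref{l:plat}. Any $s_i$ not specified is zero.

\emph{Part (1).} Here $0\leq\tau<1/3$, and
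\[ 3\Delta(1/3)=\sum_j(2j-3i(j))+\sum_is_i. \]
Levels $0$ and $1$ contribute zero. A box at level $2\leq i\leq a+1$ has $j\geq2i-1$, so it contributes at least $i-2$. A box on the plateau contributes $2(j-i)\geq0$, including $s_i$. So $\Delta(1/3)\geq0$, and $\Delta(\tau)>0$.

For the remaining parts, Lemma~\ref{l:small} gives $\nu_1=\gamma/2$, $\nu_2=\nu\geq\frac43\nu_1$, and $\nu_3\geq\frac32\nu_1$. So $\tau=\gamma/d$. We also take $s_i=\frac43(i-1)$ on a plateau of height two, and $s_i=\frac32(i-2)$ on a plateau of height three.

\emph{Part (2).} Here $\tau\leq1/2$, and
\[ 2\Delta(1/2)=\sum_j(j-2i(j))+\sum_is_i. \]

Suppose $\max h_i=2$. The first sum is $-a-c(c+1)/2$. If $c\geq2$, the plateau of height one adds $ca+c(c+1)/2$, and the total is positive. If $c\leq1$ and $a\geq3$, the plateau of height two adds $\frac23a(a-1)$. The total is then positive, except that it is zero for $h=(1,2,2,2,1)$.

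Suppose $\max h_i\geq3$. Levels $0,1,2$ together contribute $-1$ to the first sum. For $3\leq i\leq a$, the first box at level $i$ has $j\geq2i$, so that level contributes at least $\binom{h_i}2\geq1$. The last $c$ levels contribute at least $-c(c-1)/2$. If $c\geq2$, the plateau again makes the total positive. If $c\leq1$ and $a\geq3$, the total is nonnegative, and it can vanish only if $h_3=2$.

In these borderline cases, $n=n_1$ would require $\tau=1/2$, and also $\sigma_4=0$ or $\sigma_3=0$ respectively. But then $d=2\gamma$ is even. The bundles $\Sym^3E$ and $\Sym^4E$ are stable for general $E$ of even degree \cite[I, Theorem 10.5]{Har}. So $n>n_1$ in these cases too.

There remain six functions, those with $a\leq2$ and $c\leq1$. For $(1,2,3,1)$ we may take $s_3=3/2$, which makes the total positive. For $(1,2,2,1)$ we have
\[ \frac2d\sum\deg S_i\leq9-\frac2d(\nu_2+\nu_3)\leq9-\frac{17}6\tau. \]
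If $\tau>6/17$, this is less than the value $8$ attained by $(1,2,3)$. If $\tau\leq6/17$, it is less than the curvilinear value $15(1-\tau)$.

The other four functions are $h^0$ for $b=3,4,5,6$. By Lemma~\ref{l:two}(1), their loci of least Euler characteristic are a point, $Y_2$, $Y_2$, and a point. For $b=5$ we have passed to annihilators, which preserves $S^\lor Q$. The values of $\sum\deg S_i$ are $d$, $2d-\nu$, $3d-\nu$ and $4d$. Comparing them with $\binom b2(d-\gamma)/2$ gives the table. Smoothness follows from Lemma~\ref{l:small}.

\emph{Part (3).} Let $\tau<3/4$. Give a box at level $i$ the value $i-\tau s_i/h_i$, so that $\Delta(\tau)$ is the sum over the boxes of $(1-\tau)j$ minus the value. Let $J$ be the number of boxes not on a plateau of height one.

A box with $j\geq J$ has $i(j)\leq j-1$, so it contributes at least $1-\tau$. Now consider a box on a plateau of height two, on a plateau of height three, or at a level of height at least four. We have $j\geq2i-1$, $j\geq3i-3$, or $j\geq4i-6$ respectively. Up to a bounded error, its value is at most
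\[ \tfrac12\left(1-\tfrac23\tau\right)j,\qquad\tfrac13\left(1-\tfrac12\tau\right)j,\qquad\text{or}\qquad\tfrac14j. \]
Each coefficient is less than $1-\tau$. At most $12$ boxes remain, each of value at most $J$. So there are constants $\epsilon>0$ and $K$, depending only on $\tau$, with
\[ \Delta(\tau)\geq\epsilon J^2-KJ+(1-\tau)(b-J). \]
For large $b$ this is positive for all $J$.

In the other direction, let $A\subset\Sym^2E^\lor$ be a maximal line subbundle, and consider the ideal generated by $A$ and $\Sym^{a+1}E^\lor$. It defines a curve with $b=2a+1$ and $\sum\deg S_i=(d-\nu)b^2/8+O(b)$. For large $b$ this exceeds $e\binom b2$ as soon as $d-\nu>4e$. That condition reads $d<2\gamma-\nu=\lfloor4\gamma/3\rfloor$.

The final assertion of the theorem follows from Lemmas~\ref{l:small} and \ref{l:two}(2).
\end{proof}

\subsection{An obstructed minimal curve}
The smoothness in Theorem~\ref{t:pos}(2) does not extend to all $d$.

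\begin{prop}\label{p:obs}
Let $k$ be odd with $k+1>4\gamma$, let $b=k(k+1)/2+2$, and let $d<-4\gamma$ be even. For no semistable $E$ is the minimal fixed locus smooth of the expected dimension.
\end{prop}

\begin{proof}
Put $N=k+1$. The scheme $X$ of rank $2$ subsheaves of $\Sym^kE$ with $\sigma=2\gamma$ has expected dimension $4\gamma<N$. It is nonempty, by specialization from a general bundle. Since $-d/2>2\gamma$, formula \eqref{e:chi} and semistability show that the minimal fixed locus is the scheme of maximal rank $2$ subbundles of $\Sym^kE$. If these have $\sigma<2\gamma$, the expected dimension is negative and we are done. So assume the locus is $X$.

Twist $E$ so that its determinant is trivial. Then $\Sym^kE$ is symplectic. Let $X'\subset X$ be the fiber of $S\mapsto\det S^\lor$ over $\omega_C$, and let $\eta$ be the pullback to $X$ of the class of a point of the Picard variety. As before, let $a=c_1(S^\lor|_P)$. Deforming to the trivial bundle and applying \cite[Proposition 2]{MO} gives
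\[ \int_{[X]^{\vir}}\eta\,a^{3\gamma-1}=\pm N^{-g}\sum_{\{\alpha,\beta\}}\left(\frac{N^2(\alpha+\beta)^4}{\alpha\beta(\alpha-\beta)^2}\right)^{\gamma}, \]
where the sum is over pairs of distinct $N$th roots of unity. The expressions in parentheses are real, nonpositive, and not all zero. Hence $X'$ is nonempty and $a^{3\gamma-1}\neq0$ on it. Since $g\leq3\gamma-1$, also $a^g\neq0$ on $X'$.

On $X'\times C$ we have $\det S^\lor=A\boxtimes\omega_C$, with $c_1(A)=a$. The restriction of the symplectic form to $S$ is a section of $A\otimes\H^0(\omega_C)\cong A^{\oplus g}$, so it vanishes at some point. There $S$ is isotropic and $Q$ surjects onto $S^\lor$. Thus $S^\lor Q$ surjects onto $\det S^\lor=\omega_C$, and $\H^1(S^\lor Q)\neq0$. The tangent space at this point is larger than the expected dimension.
\end{proof}

\end{document}
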